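\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\tr}{tr}

\title{The H\"ormander index by sums of angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\quad
We give a short proof of the formula of Zhou, Wu and Zhu, which writes the
H\"ormander index of four arbitrary Lagrangian subspaces as a difference of
two triple indices. Working directly from the definitions, we show that both
indices are alternating sums of the same function of two Lagrangian
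subspaces. The only tools are the spectral theorem and the continuity of
eigenvalues.

\medskip
\noindent\textbf{Keywords}\quad Maslov index, H\"ormander index, triple index,
Cayley transform

\noindent\textbf{MSC}\quad 53D12, 15A42

\section{Introduction}\label{s:intro}

Let $\lambda_1,\lambda_2,\mu_1,\mu_2$ be Lagrangian subspaces of a symplectic
vector space, and join $\lambda_1$ to $\lambda_2$ by a Lagrangian path. The
H\"ormander index $s(\lambda_1,\lambda_2;\mu_1,\mu_2)$ is the change in the
Maslov index of this path when the reference subspace $\mu_1$ is replaced by
$\mu_2$. L.~H\"ormander \cite[Sect.~3.3]{Ho71} computed it when each
$\lambda_j$ is transversal to each $\mu_k$, and M.~de~Gosson \cite{Go09}
treated a half-integer version without this restriction. Y.~Zhou, L.~Wu and
C.~Zhu expressed the integer version through the triple index
$i(\cdot,\cdot,\cdot)$ of J.~J.~Duistermaat \cite[(2.16)]{Du76}. Their result
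has since been applied to Morse index theorems \cite{HWY} and to eigenvalue
interlacing \cite{BCLS1}. Our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{ZWZ}}]\label{t:main}
For any Lagrangian subspaces $\lambda_1,\lambda_2,\mu_1,\mu_2$ of a
$2n$-dimensional complex symplectic vector space $(V,\omega)$,
\begin{align}
s(\lambda_1,\lambda_2;\mu_1,\mu_2)
 &=i(\lambda_1,\lambda_2,\mu_2)-i(\lambda_1,\lambda_2,\mu_1)\label{e:main1}\\
 &=i(\lambda_1,\mu_1,\mu_2)-i(\lambda_2,\mu_1,\mu_2).\label{e:main2}
\end{align}
\end{theorem}

Each Lagrangian subspace $\alpha$ is the graph of a unitary map $U_\alpha$.
Write the eigenvalues of $U_\beta U_\alpha^{-1}$ as $e^{2\pi\ii t_j}$ with
$0\le t_j<1$, and put $r(\alpha,\beta)=\sum_jt_j$. We shall prove that
\begin{align}
i(\alpha,\beta,\gamma)
 &=r(\alpha,\beta)+r(\beta,\gamma)-r(\alpha,\gamma),\label{e:i-r}\\
s(\lambda_1,\lambda_2;\mu_1,\mu_2)
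 &=r(\lambda_1,\mu_1)-r(\lambda_1,\mu_2)
  -r(\lambda_2,\mu_1)+r(\lambda_2,\mu_2).\label{e:s-r}
\end{align}
The theorem follows by substitution. Formula \eqref{e:s-r} is a rewriting of
the definition. Formula \eqref{e:i-r} comes from translating a pair of
Hermitian matrices $(A,B)$ to $(0,B-A)$. The translation preserves the
dimension of the intersection of the corresponding Lagrangian subspaces, so
non-transversal pairs need no separate treatment.

The proof in \cite{ZWZ} settles the transversal case first, and reaches the
general case by perturbation, crossing forms and symplectic reduction.
G.~Berkolaiko, G.~Cox, Y.~Latushkin and S.~Sukhtaiev gave a shorter proof in
\cite[Sect.~4]{BCLS2}, as an application of their calculus for the triple
index. They build that calculus by block diagonalizing Kashiwara's form on a
$3n$-dimensional space, and then relate it to the Maslov index defined by
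crossings of regular paths. The proof below uses no crossing forms,
perturbation, reduction or Kashiwara form. It also assumes no property of any
of the three indices, such as homotopy invariance or the cocycle identity.
Even the fact that $s$ and $i$ are well defined is an outcome of
\eqref{e:i-r} and \eqref{e:s-r}.

The idea of expressing triple indices by angles is not new. It goes back to
J.-M.~Souriau \cite{So76}; see \cite{CLM94,FMS04} for Kashiwara's index and
\cite[Sect.~6]{KL04} for the complex setting. Closest to this paper is the
work of P.~\v{S}epitka and R.~\v{S}imon Hilscher
\cite[Theorem 1.1]{SS21}. They obtained the counterpart of \eqref{e:i-r} for
the comparative index of real Lagrangian planes, using the topology of the
symplectic group and a Sturmian separation theorem for Hamiltonian systems.
With J.~Elyseeva they applied it to the Maslov index \cite{ESS1}, and related
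the comparative index to the triple and H\"ormander indices \cite{ESS2}.
What we add is the direct proof of \eqref{e:i-r} by translation
(Lemma~\ref{l:key}), which makes this route elementary. None of the results
just mentioned is used below.

In \S\ref{s:maslov} we recall the Maslov index and rewrite it in terms of $r$.
In \S\ref{s:calc} we do the same for the Morse index of the form
$Q(\cdot,\cdot;\cdot)$, and prove Theorem~\ref{t:main}.

Throughout, $\ii=\sqrt{-1}$, forms are linear in the first variable, paths are
continuous, and eigenvalues are listed with multiplicity. For real $x$ we
write $\lceil x\rceil$ for the least integer $\ge x$ and $\{x\}\in[0,1)$ for
the fractional part. The negative index of inertia of a Hermitian form or
matrix is denoted by $m^-$. All three indices are defined with the conventions
of \cite{ZWZ}.

\section{The Maslov index and the angle sum}\label{s:maslov}

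Let $\omega$ be a non-degenerate skew-Hermitian form on a complex vector space
$V$ of dimension $2n$. A subspace is \emph{Lagrangian} if it equals its
$\omega$-annihilator, that is, if it has dimension $n$ and $\omega$ vanishes
on it. We assume that the set $\Ll(V)$ of these subspaces is not empty. Two of
them are \emph{transversal} if their intersection is zero.

Fix an inner product on $V$ and write $\omega(x,y)=\langle Jx,y\rangle$. Let
$V^-$ and $V^+$ be, respectively, the positive and the negative spectral
subspace of the self-adjoint operator $\ii J$. From now on $V^\pm$ carries the
inner product $\mp\ii\omega|_{V^\pm}$. On $V=V^-\oplus V^+$ we then have
\begin{equation}\label{e:omega}
\omega\bigl((x_-,x_+),(y_-,y_+)\bigr)
 =\ii\langle x_+,y_+\rangle-\ii\langle x_-,y_-\rangle .
\end{equation}
A Lagrangian subspace meets $V^-$ and $V^+$ only in $0$. Hence $\dim V^\pm=n$
and, by \eqref{e:omega}, the Lagrangian subspaces $\alpha$ are exactly the
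graphs of the unitary maps $U_\alpha\colon V^-\to V^+$. In particular
$\Ll(V)$ is path-connected. Moreover, finitely many
$\alpha_1,\dots,\alpha_m\in\Ll(V)$ have a common transversal in $\Ll(V)$: take
the graph of $zU_{\alpha_1}$, where $|z|=1$ and $z$ is not an eigenvalue of
any $U_{\alpha_j}U_{\alpha_1}^{-1}$.

We use the continuity of eigenvalues in the following form. For a path $W(t)$,
$t\in[a,b]$, of unitary operators on an $n$-dimensional space, there are
continuous real functions $\theta_1,\dots,\theta_n$ such that the eigenvalues
of $W(t)$ are $e^{2\pi\ii\theta_1(t)},\dots,e^{2\pi\ii\theta_n(t)}$
(\cite[Theorem II.5.2]{Ka95} and path lifting). We call them \emph{angle
functions} of $W$.

\begin{definition}[{\cite{BZ18}, \cite[Definition 2.2]{ZWZ}}]\label{d:maslov}
Let $\lambda,\mu\colon[a,b]\to\Ll(V)$ be paths, and let
$\theta_1,\dots,\theta_n$ be angle functions of
$U_{\lambda(t)}U_{\mu(t)}^{-1}$. The \emph{Maslov index} is
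\[
\Mas\{\lambda,\mu\}:=\sum_{j=1}^n
 \bigl(\lceil\theta_j(b)\rceil-\lceil\theta_j(a)\rceil\bigr).
\]
\end{definition}

\begin{definition}
The \emph{angle sum} of a unitary operator $W$ with eigenvalues
$e^{2\pi\ii\theta_1},\dots,e^{2\pi\ii\theta_n}$ is
$\rho(W):=\sum_j\{\theta_j\}$. For $\alpha,\beta\in\Ll(V)$ we set
$r(\alpha,\beta):=\rho(U_\beta U_\alpha^{-1})$.
\end{definition}

For a path $\lambda$ in $\Ll(V)$, let $2\pi w(\lambda)$ be the increment of a
continuous argument of $\det U_{\lambda(t)}$, where determinants are taken in
fixed orthonormal bases of $V^\pm$. The next lemma is standard
(cf.\ \cite[Sect.~6]{KL04} and \cite[Sect.~3]{ESS1}).

\begin{lemma}\label{l:maslov}
For any paths $\lambda,\mu\colon[a,b]\to\Ll(V)$,
\[
\Mas\{\lambda,\mu\}
 =w(\lambda)-w(\mu)+r(\lambda(b),\mu(b))-r(\lambda(a),\mu(a)).
\]
\end{lemma}

\begin{proof}
With $\theta_j$ as in Definition~\ref{d:maslov}, the eigenvalues of
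$U_{\mu(t)}U_{\lambda(t)}^{-1}$ are $e^{-2\pi\ii\theta_j(t)}$. Since
$\lceil x\rceil=x+\{-x\}$, we get
\[
\sum_j\lceil\theta_j(t)\rceil=\sum_j\theta_j(t)+r(\lambda(t),\mu(t)).
\]
The function $2\pi\sum_j\theta_j(t)$ is a continuous argument of
$\det U_{\lambda(t)}/\det U_{\mu(t)}$. So the increment of $\sum_j\theta_j$
over $[a,b]$ is $w(\lambda)-w(\mu)$.
\end{proof}

\section{Calculation of the indices}\label{s:calc}

\subsection{The Morse index of the form $Q$}

Let $\alpha,\beta\in\Ll(V)$ be transversal to $\delta\in\Ll(V)$. The form
$Q(\alpha,\delta;\beta)$ on $\alpha$ is defined by
\[
Q(\alpha,\delta;\beta)(x',x):=\omega(x',y),
\]
where $y$ is the unique vector of $\delta$ with $x+y\in\beta$. No condition is
imposed on $\alpha\cap\beta$.

\begin{lemma}\label{l:key}
Let $\delta\in\Ll(V)$. There is a real function $f$ on the set of Lagrangian
subspaces transversal to $\delta$ such that, for all $\alpha,\beta$ in this
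set,
\begin{equation}\label{e:key}
m^-(Q(\alpha,\delta;\beta))=r(\alpha,\beta)+f(\alpha)-f(\beta).
\end{equation}
\end{lemma}

\begin{proof}
Choose orthonormal bases of $V^\pm$ in which $U_\delta=-I$. For a Hermitian
$n\times n$ matrix $A$ put
\[
C(A):=(I+\ii A)(I-\ii A)^{-1}=e^{2\ii\arctan A},\qquad
\varphi(A):=\tfrac1\pi\tr\arctan A .
\]
If $\alpha$ is transversal to $\delta$, then $-1$ is not an eigenvalue of
$U_\alpha$. By the spectral theorem, $U_\alpha=C(A)$ for a unique Hermitian
$A$, and we define $f(\alpha):=\varphi(A)$. Write $U_\beta=C(B)$ in the same
way, and set $H:=B-A$. We show that both sides of \eqref{e:key} equal
$m^-(H)$.

\medskip
\textbf{Step 1.} The left side.

The subspace $\alpha$ is parametrized by $x_u=(u-\ii Au,\,u+\ii Au)$,
$u\in\CC^n$. The vector $y_u=(-\ii Hu,\,\ii Hu)$ lies in $\delta$, and
$x_u+y_u=(u-\ii Bu,\,u+\ii Bu)$ lies in $\beta$. By \eqref{e:omega},
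\[
Q(\alpha,\delta;\beta)(x_v,x_u)=\omega(x_v,y_u)
 =\ii\langle 2v,\ii Hu\rangle=2\langle v,Hu\rangle .
\]
So the form is Hermitian, with negative index $m^-(H)$.

\medskip
\textbf{Step 2.} The right side.

For $t\in[0,1]$ put $A_t:=tA$, $B_t:=tA+H$, and
\[
W(t):=C(B_t)C(A_t)^{-1},\qquad
F(t):=\rho(W(t))+\varphi(A_t)-\varphi(B_t).
\]
The right side of \eqref{e:key} is $F(1)$. Each $F(t)$ is an integer, because
\[
e^{2\pi\ii\rho(W(t))}=\det W(t)=e^{2\pi\ii(\varphi(B_t)-\varphi(A_t))}.
\]

Next we check that $F$ is continuous. From $C(X)=2(I-\ii X)^{-1}-I$ we get
\[
C(B_t)-C(A_t)=2\ii\,(I-\ii B_t)^{-1}H\,(I-\ii A_t)^{-1}.
\]
Hence $\dim\ker(W(t)-I)=\dim\ker H=:k$ for all $t$. Thus, if
$\theta_1,\dots,\theta_n$ are angle functions of $W$, exactly $k$ of them take
integer values at each time. The $n-k$ functions that are not integral at a
given $t_0$ remain non-integral near $t_0$, which forces the other $k$ to
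remain integral. In both cases $\{\theta_j(t)\}$ is continuous at $t_0$, and
therefore so is $F$.

It follows that $F(1)=F(0)$. Let $h_1,\dots,h_n$ be the eigenvalues of $H$, and
let $c_j:=\frac1\pi\arctan h_j\in(-\frac12,\frac12)$. Since $W(0)=C(H)$ has
the eigenvalues $e^{2\pi\ii c_j}$,
\[
F(0)=\sum_j\bigl(\{c_j\}-c_j\bigr)=\#\{j:h_j<0\}=m^-(H).\qedhere
\]
\end{proof}

\subsection{The triple and H\"ormander indices as alternating sums}

\begin{definition}[{\cite[Corollary 3.12 and Definition 3.9]{ZWZ}}]
The \emph{triple index} of $\alpha,\beta,\gamma\in\Ll(V)$ is
\begin{equation}\label{e:i-def}
i(\alpha,\beta,\gamma):=m^-(Q(\alpha,\delta;\beta))
 +m^-(Q(\beta,\delta;\gamma))-m^-(Q(\alpha,\delta;\gamma)),
\end{equation}
where $\delta\in\Ll(V)$ is transversal to all three. The \emph{H\"ormander
index} $s(\lambda_1,\lambda_2;\mu_1,\mu_2)$ is either of the numbers
\begin{equation}\label{e:s-def}
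\Mas\{\lambda,\mu_2\}-\Mas\{\lambda,\mu_1\},\qquad
\Mas\{\lambda_2,\mu\}-\Mas\{\lambda_1,\mu\},
\end{equation}
where $\lambda$ is a path from $\lambda_1$ to $\lambda_2$, $\mu$ is a path from
$\mu_1$ to $\mu_2$, and a fixed subspace stands for a constant path.
\end{definition}

The following proof also shows that the two numbers in \eqref{e:s-def} agree,
and that the choices of $\delta$, $\lambda$ and $\mu$ do not matter.

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Lemma~\ref{l:key} to the three terms of \eqref{e:i-def}. The values of
$f$ cancel, and we obtain \eqref{e:i-r}.

Apply Lemma~\ref{l:maslov} to either difference in \eqref{e:s-def}. Since $w$
vanishes on constant paths, the values of $w$ cancel, and we obtain
\eqref{e:s-r}.

Finally, insert \eqref{e:i-r} into the right sides of \eqref{e:main1} and
\eqref{e:main2}. In the first the term $r(\lambda_1,\lambda_2)$ cancels, and
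in the second the term $r(\mu_1,\mu_2)$ cancels. In both cases what remains is
\[
r(\lambda_1,\mu_1)-r(\lambda_1,\mu_2)-r(\lambda_2,\mu_1)+r(\lambda_2,\mu_2),
\]
which is $s(\lambda_1,\lambda_2;\mu_1,\mu_2)$ by \eqref{e:s-r}.
\end{proof}

The same cancellation allows all the subspaces to move. This gives the
counterpart of a familiar formula for Kashiwara's index (cf.\ \cite{CLM94},
and \cite{ESS1} for the comparative index).

\begin{corollary}
For any paths $\alpha,\beta,\gamma\colon[a,b]\to\Ll(V)$,
\[
\Mas\{\alpha,\beta\}+\Mas\{\beta,\gamma\}-\Mas\{\alpha,\gamma\}
 =i(\alpha(t),\beta(t),\gamma(t))\Big|_{t=a}^{t=b}.
\]
\end{corollary}

\begin{proof}
Expand the left side by Lemma~\ref{l:maslov}. The values of $w$ cancel, and
\eqref{e:i-r} identifies the rest.
\end{proof}

\end{document}
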